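\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\II{\mathbb{I}}
\def\g{\gamma}
\def\p{\partial}
\def\e{\epsilon}
\def\ii{\mathrm{i}}
\def\cM{\mathcal{M}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\cO{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}

\begin{document}

\title[Central affine curve flows]{Global Existence and Blow-up for Central Affine Curve Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\cM_n(\R)$ be the space of smooth curves $\g:\R\to\R^n$ whose Wronskian $W(\g)=\det(\g,\g',\ldots,\g^{(n-1)})$ equals $1$. Such a curve is annihilated by a unique operator
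$$L=\p^n-u_{n-1}\p^{n-2}-\cdots-u_2\p-u_1,\qquad \p=\p_x .$$
The $u_i$ are its \emph{central affine curvatures}. With $u=\Psi(\g)=\sum u_ie_{in}$ and $b=\sum e_{i+1,i}$, the frame $g=(\g,\ldots,\g^{(n-1)})$ satisfies $g'=g(b+u)$. Throughout, $j$ is a positive integer not divisible by $n$. In scalar notation, the \emph{$j$-th central affine curve flow} of Terng and Wu \cite{TW} is
\begin{equation}\label{flow}
\g_t=P_j\g,\qquad P_j=(L^{j/n})_+ .
\end{equation}
For instance, the second flow is $\g_t=\g_{xx}-\frac2nu_{n-1}\g$.

Terng and Wu proved that $\Psi$ identifies solutions of \eqref{flow}, modulo $SL(n,\R)$, with solutions of the $A^{(1)}_{n-1}$-KdV (Gelfand--Dickey) flow
\begin{equation}\label{gd}
L_t=[P_j,L].
\end{equation}
They deduced that the Cauchy problem for \eqref{flow}, for closed curves or for rapidly decaying curvature, can be solved once a solution of \eqref{gd} is given. We remove this hypothesis, and we determine the components of the space of curves on which all solutions are global.

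Let $S^1=\R/2\pi\Z$. A curve with periodic curvature lies in
$$\cM_n(M)=\{\g\in\cM_n(\R)\mid \g(x+2\pi)=M\g(x)\}$$
for some $M\in SL(n,\R)$, its \emph{monodromy}. For $M=\mathrm I_n$ this is the space $\cM_n(S^1)$ of closed curves. A \emph{component} means a path component in the $C^\infty$ topology. The images of the components under $\Psi$ are the symplectic leaves of the second Poisson structure (cf.\ \cite{OK}).

The curve $\g$ is \emph{convex} on an interval, or $L$ is \emph{disconjugate} there, if each nonzero solution of $Ly=0$ has at most $n-1$ zeros in the interval. Zeros are always counted with multiplicity. Let $r(\g)$ be the supremum of the $r$ such that $\g$ is convex on all open intervals of length $r$. We call a component \emph{tame} if $r(\g)\ge2\pi$ for all of its curves. Put $H=\oint u_{n-1}\,dx$, and let $H^\infty$ be the intersection of all $L^2$ Sobolev spaces. Our main results are the following.

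\begin{thm}\label{A} {\rm[Local Cauchy problem]}
Let $n\ge2$, and let $\II=S^1$ or $\R$. Every curve with curvature in $H^\infty(\II)$ is the initial value of a unique maximal solution of \eqref{flow} with $u\in C^\infty((T_-,T_+),H^\infty(\II))$. If $\II=\R$, rapid decay of the curvature is preserved. If $\II=S^1$, the monodromy is preserved, and $r(\g(\cdot,t))\to0$ as $t$ tends to a finite endpoint $T_\pm$.
\end{thm}

\begin{thm}\label{B} {\rm[Global existence or blow-up]}
Fix $n\ge3$, $j\ge2$, $M\in SL(n,\R)$ and a component $\cX$ of $\cM_n(M)$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\cX$ is tame;
\item[(ii)] $H$ is bounded below on $\cX$;
\item[(iii)] every solution of \eqref{flow} starting in $\cX$ exists for all $t\in\R$, and each derivative of its curvature is bounded on $\R^2$;
\item[(iv)] every solution of \eqref{flow} starting in $\cX$ exists for all $t\ge0$.
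\end{enumerate}
\end{thm}

So if one flow with $j\geq 2$ is complete on $\cX$, then all are. To list the tame components, let $k_\rho$ be the multiplicity of an eigenvalue $\rho$ of $M$, and put
$$Q_M(z)=\prod_\rho\ \prod_{e^{2\pi\mu}=\rho,\ |\mathrm{Im}\,\mu|<k_\rho/2}(z-\mu).$$
Then $\deg Q_M\le n$, with equality exactly when every real eigenvalue $\rho$ has the sign $(-1)^{k_\rho-1}$.

\begin{thm}\label{Cl} {\rm[Tame components]}
Suppose $M$ is diagonalizable over $\C$. A component of $\cM_n(M)$ is tame if and only if $\deg Q_M=n$ and the component contains a curve with $L=Q_M(\p)$.
\end{thm}

\begin{cor}\label{D}
Let $n\ge3$ and $j\ge2$.
\begin{enumerate}
\item[(a)] For odd $n$, the closed curves that are convex on $[0,2\pi)$ form one component of $\cM_n(S^1)$, and on it all solutions of \eqref{flow} are global with bounded curvature. Every other component, and for even $n$ every component, contains a curve that blows up in finite positive time.
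\item[(b)] There is $\delta(n)>0$ such that all smooth periodic data with $\|u\|_{L^1}<\delta(n)$ give global bounded solutions of \eqref{gd}.
\end{enumerate}
\end{cor}

In particular, for $n\ge3$ the first $n-1$ flows do not generate a global $\R^{n-1}$-action on all of $\cM_n(S^1)$, as is assumed in the last section of \cite{TW}. We leave two questions open. We do not list the tame components for non-diagonalizable $M$. We also do not decide which individual curves of a non-tame component blow up; those of constant curvature never do.

When $n=2$, \eqref{gd} is the KdV hierarchy, whose flows are global (\cite{Sa}, \cite{Sc}; see \cite{KKL} for rough data). When $(n,j)=(3,2)$, the curve flow was studied in \cite{CIM}, and \eqref{gd} is the good Boussinesq equation. For that equation blow-up was found in \cite{KL}, small periodic data were treated in \cite{Mc}, and local and small-data global results are known at much lower regularity than ours (\cite{Ki}, \cite{CS}). For general $n$ and decaying data there is the inverse scattering theory of \cite{BDT} for generic potentials, extended to non-generic ones in \cite{DZ}. Lower bounds for $H$ on the leaves were studied in \cite{BFP} for $n=2$, and local minima of $H$ in \cite{BN} for $n=2,3$. We know of no earlier solution of the periodic Cauchy problem for general $(n,j)$.

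Section \ref{s2} solves \eqref{gd} locally in time. Section \ref{s3} turns convexity into Sobolev bounds and completes Theorem \ref{A}. Section \ref{s4} constructs singular solutions and proves Theorem \ref{B}. Theorem \ref{Cl} and Corollary \ref{D} are proved in Section \ref{s5}.

\section{The Cauchy problem for the $A^{(1)}_{n-1}$-KdV hierarchy}\label{s2}

In this section we show that a subsequence of the conservation laws is coercive, and deduce existence and uniqueness. For $n=2$ this strategy goes back to Saut \cite{Sa} and Schwarz \cite{Sc}.

Write \eqref{gd} as $u_t=X(u)$. Give $\p^\alpha u_i$ the \emph{weight} $\alpha+w_i$, where $w_i=n+1-i$. We recall the following from \cite{Di}, \cite{DS}. The differential polynomial $\res L^{l/n}$ has weight $l+1$. Its integral is conserved by every flow, and has variation $\frac ln\int\res(\delta L\,L^{(l-n)/n})$.

For integers $s\geq n$ put
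$$\|u\|_s^2=\sum_i\|u_i\|^2_{H^{s-w_i}},\qquad N_s(u)=\sum_i\int|u_i|^{2s/w_i}dx .$$
For $s=kn+1$ with $k\ge1$, put
$$E_s(u)=-\int\res L^{(2s-1)/n}\,dx=E_s^{(2)}(u)+R_s(u),$$
where $E_s^{(2)}$ is quadratic and $R_s$ contains the terms of degree at least three. (The linear terms of the density are total derivatives.)

\begin{lem}\label{quad}
There is $c>0$ such that $E_s^{(2)}(u)\ge c\sum_i\|\p^{s-w_i}u_i\|_{L^2}^2$.
\end{lem}

\begin{proof}
Let $a_\xi(z)=\sum_i\hat u_i(\xi)z^{i-1}$ and $d=2s-1-n=(2k-1)n+1$. Linearizing $[L^{d/n},L]=0$ at $u=0$, we find that the part of $L^{d/n}$ linear in $u$ has, at frequency $\xi\neq0$, the symbol
$$-e^{\ii\xi x}F_\xi(z)a_\xi(z),\qquad F_\xi(z)=\frac{(z+\ii\xi)^d-z^d}{(z+\ii\xi)^n-z^n},$$
expanded at $z=\infty$. By the variational formula, $E_s^{(2)}$ is a positive multiple of the sum (or integral) over $\xi$ of
\begin{equation}\label{res}
-\sum_{z\in\C}\operatorname{Res}\big(a_{-\xi}(z+\ii\xi)F_\xi(z)a_\xi(z)\big).
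\end{equation}
The poles are $z_m=\varrho_me^{-\ii\theta_m}$ for $1\le m\le n-1$, where $\theta_m=\pi m/n$ and $\varrho_m=\xi/(2\sin\theta_m)$. Since $z_m+\ii\xi=\bar z_m$ and $u$ is real, $a_{-\xi}(z_m+\ii\xi)=\overline{a_\xi(z_m)}$. Since $\sin d\theta_m=(-1)^m\sin\theta_m=-\sin(n-1)\theta_m$, the residue of $F_\xi$ at $z_m$ is
$$\frac{\varrho_m^d\sin d\theta_m}{n\varrho_m^{n-1}\sin(n-1)\theta_m}=-\frac1n\varrho_m^{2(s-n)}.$$
So \eqref{res} equals $\frac1n\sum_m\varrho_m^{2(s-n)}|a_\xi(z_m)|^2$. The numbers $z_m/\xi$ are $n-1$ distinct constants. Their Vandermonde matrix is invertible, so the sum is at least $c\sum_i\xi^{2(s-w_i)}|\hat u_i(\xi)|^2$.
\end{proof}

\begin{lem}\label{cubic}
Let $s>n$, and let $R$ be the integral of a differential polynomial of weight $2s$ whose terms have degree at least three. Then $R$ can be written so that in each term all factors have weight $\le s$, and at most one has weight $s$. Moreover $|R(u)|\le\e\|u\|_s^2+C_\e N_s(u)$ for each $\e>0$.
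\end{lem}

\begin{proof}
If a factor has weight $>s$, the others have total weight $<s$, and we move a derivative off that factor by parts. Repeating this proves the first claim.

By Young's inequality it remains to bound $\int|\p^\alpha u_i|^{2s/w}$ for $w=\alpha+w_i<s$. With $\theta=\alpha/(s-w_i)$, the Gagliardo--Nirenberg inequality gives
$$\|\p^\alpha u_i\|_{L^{2s/w}}\le C\|u\|_s^\theta\|u_i\|_{L^{2s/w_i}}^{1-\theta}.$$
Raise this to the power $2s/w$ and apply Young's inequality again, using $\theta s+(1-\theta)w_i=w$ and $\theta<1$.
\end{proof}

The two lemmas give, for $s=kn+1$ and some $c,C>0$,
\begin{equation}\label{coer}
c\|u\|_s^2\le E_s(u)+C\big(N_s(u)+\|u\|_{L^2}^2\big).
\end{equation}
The last bracket is bounded in terms of $\|u\|_{H^1}$.

\begin{prop}\label{lwp}
There is $s_0\equiv1\pmod n$ such that for each $u^0\in H^\infty(\II)$, \eqref{gd} has a unique solution $u\in C^\infty([-T,T],H^\infty)$ with $u(0)=u^0$, where $T>0$ depends only on a bound for $\|u^0\|_{s_0}$. If $\II=\R$ and $u^0$ is a Schwartz function, then so is $u(t)$.
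\end{prop}

\begin{proof}
\emph{Existence.} Let $2m$ exceed the order of $X$, and let $0<\e\le1$. The semilinear parabolic equation $u_t=X(u)-\e(-\p^2)^mu$ has an $H^\infty$ solution, which continues as long as its Sobolev norms stay bounded. Since $dE_s(u)X(u)=0$,
$$\tfrac d{dt}E_s(u)=-\e\big(2E_s^{(2)}(\p^mu)+R(u)\big),$$
where $R$ is as in Lemma \ref{cubic} with $s+m$ in place of $s$. By the two lemmas, the right side is bounded above in terms of $\|u\|_{H^1}$.

Hence, as long as $t\le1$ and $\|u\|_{H^1}\le\|u^0\|_{H^1}+1$, \eqref{coer} bounds each $\|u\|_s$ in terms of $\|u^0\|_s$, uniformly in $\e$. For large $s_0$ we also have $\frac d{dt}\|u\|_{H^1}\le\|X(u)\|_{H^1}\le C(\|u\|_{s_0})$. So the assumed $H^1$ bound persists up to a time $T$ as in the statement. By the Arzel\`a--Ascoli theorem, a subsequence converges locally as $\e\to0$ to a solution bounded in every Sobolev space. For negative time, replace $X$ by $-X$.

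\emph{Uniqueness.} Let $u$ and $u+z$ be solutions, take $s$ large, and allow constants to depend on Sobolev bounds for both. Set $D=E_s(u+z)-E_s(u)-dE_s(u)z$. By the first claim of Lemma \ref{cubic},
$$D=E^{(2)}_s(z)+O(\|z\|_s\|z\|_{s-1}).$$
So $D+C\|z\|^2_{L^2}$ is comparable to $\|z\|_s^2$ for large $C$. Using the conservation of $E_s$, and the derivative of the identity $dE_s(u)X(u)=0$ in the direction $z$, we get
$$\tfrac d{dt}D=-dE_s(u)\big[X(u+z)-X(u)-dX(u)z\big].$$
Here $dE_s(u)$ is integration against a bounded function, and the bracket has $L^1$ norm $O(\|z\|_s^2)$. Also $\frac d{dt}\|z\|_{L^2}^2=O(\|z\|_s^2)$. Gronwall's inequality gives
\begin{equation}\label{lip}
\|z(t)\|_s\le C\|z(0)\|_s .
\end{equation}

\emph{Decay.} Apply \eqref{lip} to $u$ and the solution $\lambda^{w_i}u_i(\lambda x,\lambda^jt)$, divide by $\lambda-1$, and let $\lambda\to1$. This bounds $xu_x$ in every Sobolev space. Hence $u$ and all its $x$-derivatives are $O(|x|^{-a})$ with $a=\frac12$.

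The linearization of \eqref{gd} at $0$ conserves $E_s^{(2)}$. By Lemma \ref{quad} its Fourier multiplier grows at most polynomially, and then so do the derivatives of the multiplier. So the linear flow preserves the class of functions all of whose derivatives are $O(|x|^{-a})$. The remaining terms of $X$ are at least quadratic, so Duhamel's formula improves $a$ to $2a$. Iterating gives rapid decay.
\end{proof}

\section{Convexity and global existence}\label{s3}

In this section we bound all Sobolev norms of $u$ by $r(\g)$ and conserved quantities. We use three classical facts about monic operators with smooth real coefficients (cf.\ \cite[Chapter 3]{Co}).
\begin{enumerate}
\item[(D1)] $L$ is disconjugate on a compact interval if and only if it factors there as $(\p-v_n)\cdots(\p-v_1)$ with smooth real $v_m$.
\item[(D2)] Disconjugacy on a compact interval is an open condition on $L$. On an open interval it is a closed condition.
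\item[(D3)] Disconjugacy on $(x_0,x_1)$ implies disconjugacy on $[x_0,x_1)$ and on $(x_0,x_1]$.
\end{enumerate}
By (D1), products and adjoints of operators disconjugate on an open interval are disconjugate on it.

\begin{lem}\label{miura}
Let $\g$ have periodic curvature and $r(\g)\ge r_0$, where $0<r_0\le2\pi$. Then $H\ge-C(r_0)$. If also $H\le K$, then on each closed interval $I$ of length $r_0/2$ there is a factorization as in {\rm(D1)} with $\|v\|_{L^2(I)}\le C(r_0,K)$.
\end{lem}

\begin{proof}
Choose smooth functions $\chi_1,\ldots,\chi_l$ on $S^1$, supported in closed arcs shorter than $r_0$, with $\sum\chi_a^2=1$ and $\chi_1=1$ on $I$. Factor $L$ on the $a$-th arc, with coefficients $v^a$. Comparing coefficients gives $\sum_mv^a_m=0$ and
$$u_{n-1}=\tfrac12|v^a|^2+\sum_m(n-m)(v^a_m)'.$$
Multiply by $\chi_a^2$, integrate by parts and sum over $a$:
$$H\ge\sum_a\int\big(\tfrac14\chi_a^2|v^a|^2-C(\chi_a')^2\big)dx.$$
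Both claims follow.
\end{proof}

\begin{prop}\label{bound}
Let $s=kn+1$. If $r(\g)\ge r_0$, $H\le K$ and $E_s\le K$, then $\|u\|_s\le C(r_0,K,s)$.
\end{prop}

\begin{proof}
With $I$ and $v$ as in Lemma \ref{miura}, put
$$V=\sum_{\alpha=0}^{s-2}\int_I|\p^\alpha v|^{2s/(\alpha+1)}dx.$$
For $p=2s/(\alpha+1)>2$, the Gagliardo--Nirenberg inequality and the $L^2$ bound on $v$ give
$$\|\p^\alpha v\|_{L^p(I)}^p\le C\|v\|_{H^{s-1}(I)}^{(2s-1-p/2)/(s-1)}.$$
The exponent is less than $2$. So $V\le\e\|\p^{s-1}v\|^2_{L^2(I)}+C_\e$.

Give $\p^\alpha v$ the weight $\alpha+1$. Expanding the factorization gives
$$u_i=\sum_{m\le i}\binom{n-m}{n-i}\p^{n-i}v_m+(\text{nonlinear terms of weight }w_i).$$
The linear part is a unitriangular system for $v_1,\ldots,v_{n-1}$. Apply $\p^{s-w_i}$ and use Young's inequality on the nonlinear terms to get
$$\|\p^{s-1}v\|^2_{L^2(I)}\le C(\|u\|_s^2+V).$$
Hence $V\le\e\|u\|_s^2+C_\e$ for every $\e>0$. Young's inequality also gives $\int_I|u_i|^{2s/w_i}\le CV$. Covering $S^1$ by finitely many intervals $I$, we obtain $N_s(u)\le\e\|u\|_s^2+C_\e$. On the circle $\|u\|_{L^2}^2\le C+N_s(u)$, so \eqref{coer} finishes the proof.
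\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By \cite[Section 3]{TW}, the solutions of \eqref{flow} are exactly the first columns of the $SL(n,\R)$-valued solutions of
$$g_x=g(b+u),\qquad g_t=gZ_{j,0}(u).$$
Here $Z_{j,0}$ is a matrix of differential polynomials, and the system is compatible exactly when $u$ solves \eqref{gd}. So existence, uniqueness and decay follow from Proposition \ref{lwp}.

In the periodic case, $g(x+2\pi,t)$ and $Mg(x,t)$ solve the same system and agree at $t=0$, so they are equal. Suppose $r(\g(\cdot,t_m))\ge r_0>0$ for times $t_m$ tending to a finite endpoint. Since $H$ and $E_{s_0}$ are conserved, Proposition \ref{bound} bounds $\|u(t_m)\|_{s_0}$. Proposition \ref{lwp} then extends the solution past the endpoint, a contradiction.
\end{proof}

\section{B\"acklund transformations and blow-up}\label{s4}

In this section we
\begin{enumerate}
\item[(i)] show how to deform curves without changing the monodromy,
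\item[(ii)] produce a singular solution in each non-tame component by a B\"acklund transformation.
\end{enumerate}

If $W(c)>0$, we call $W(c)^{-1/n}c\in\cM_n(\R)$ the \emph{normalization} of the curve $c$. A \emph{reparametrization} is a diffeomorphism $\varphi$ of $\R$ with $\varphi(x+2\pi)=\varphi(x)+2\pi$. It acts on curves and functions by $\hat y=(\varphi')^{(1-n)/2}\,y\circ\varphi$. Reparametrizations form a connected group, so they preserve components. Classically,
\begin{equation}\label{rep}
\hat L\hat y=(\varphi')^{(n+1)/2}(Ly)\circ\varphi,\qquad
\hat u_{n-1}=(\varphi')^2\,u_{n-1}\circ\varphi-\tfrac12c_nS(\varphi),
\end{equation}
where $c_n=(n^3-n)/6$ and $S$ is the Schwarzian derivative.

Let $\cB_n^+$ be the space of upper triangular matrices in $sl(n,\R)$, and $J$ a compact interval. Call $a\in L^2(J,sl(n,\R))$ \emph{admissible} if its subdiagonal entries are positive and all lower entries vanish. Let $g'=ga$ with $g=\mathrm I_n$ at the left end of $J$, and let $T(a)$ be the value of $g$ at the right end. If $a$ is smooth, then $W(ge_1)>0$.

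\begin{lem}\label{subm}
For admissible $a$ and an open interval $J'\subset J$, there is a finite dimensional space $Z\subset C_c^\infty(J',\cB_n^+)$ such that the map $Z\to SL(n,\R)$, $z\mapsto T(a+z)$, is a submersion at $0$.
\end{lem}

\begin{proof}
The differential is given by $\delta T\,T^{-1}=\int gzg^{-1}dx$. Suppose $A\in sl(n,\R)$ is trace-orthogonal to all these integrals. Then $B=g^{-1}Ag$ is strictly upper triangular on $J'$, so $Be_1=0$ there. If $Be_1=\cdots=Be_i=0$, then $B'=[B,a]$ gives $a_{i+1,i}Be_{i+1}=0$. Hence $B=0$ and $A=0$.
\end{proof}

If $a_m\to a$ weakly in $L^2$, then the solutions $g$ converge uniformly, and the maps $z\mapsto T(a_m+z)$ converge locally in $C^1$. So by the implicit function theorem we can \emph{correct} $a_m$: any target $T_*$ near $T(a)$ equals $T(a_m+z)$ for some $z=O(|T_*-T(a_m)|)$. One space $Z$ serves for a compact family of $a$'s. Taking $z$ orthogonal to the kernel of the differential makes the correction continuous in parameters.

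We need the following theorem of Little \cite{Li} for $n=3$ and M.~Shapiro \cite{Sh} in general. For this form and regularity class see \cite[Section 1]{GS1} and \cite{GS2}.

\begin{thm}\label{shap}
Let $n\ge3$. For positive $\kappa_1,\ldots,\kappa_{n-1}\in L^2(J)$, let $F:J\to Spin(n)$ start at the identity and solve $F^{-1}F'=\sum\kappa_i(e_{i+1,i}-e_{i,i+1})$. Every point of $Spin(n)$ is the endpoint of such an $F$ with continuous $\kappa$. Suppose two piecewise continuous $\kappa$'s give the same endpoint, and both arcs $Fe_1$ have a smooth non-convex subarc interior to $J$. Then they are joined by an $L^2$-continuous path of positive $\kappa$'s with that endpoint.
\end{thm}

The Cauchy function of $L$ is $G(x,y)=\det(\g(y),\ldots,\g^{(n-2)}(y),\g(x))$.

\begin{lem}\label{flex}
Let $n\ge3$ and let $\cX$ be a non-tame component. Then $\inf_\cX H=-\infty$. Moreover, $\cX$ contains a curve with $G(x_1,y_1)<0$ for some $x_1,y_1$ with $0<x_1-y_1<2\pi$.
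\end{lem}

\begin{proof}
Let $\beta$ be any compact arc with $W(\beta)=1$. We first show that some curve of $\cX$ has a subarc, shorter than a period, that is arbitrarily $C^\infty$-close to $\beta$ up to a linear map, a positive factor and a change of parameter.

Choose $\g\in\cX$ that is not convex on the interior of some $J$ with $|J|<2\pi$. Let $F$ be its Euclidean Frenet frame on $J$, and $a_0=F^{-1}F'$. Define $a_1$ by concatenating the Frenet data of $\beta$, of a non-convex arc, and of an arc chosen to make the endpoint in $Spin(n)$ the same as for $a_0$. Theorem \ref{shap} joins $a_0$ to $a_1$ by a path $a_\tau$. Mollify this path, make it equal to $a_0$ near $\p J$ by a cutoff, and precede it by the short segment from $a_0$. These changes are uniformly small in $L^2$, so we can correct the path to keep $T$ constant. The resulting frames $g_\tau$, started at the initial value of $F$, agree with $F$ near $\p J$. Replace $\g$ by $|\g|g_\tau e_1$ on $J$, extend with monodromy $M$, and normalize. This is a path in $\cX$, and it ends at a curve as required.

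The sign of $G$ is unchanged by linear maps of positive determinant, positive factors and changes of parameter. For $L=\p^n+1$ the function $G(x,0)$ changes sign as $x\to\infty$, because the dominant roots are $e^{\pm\ii\pi/n}$. Taking for $\beta$ a long arc with this operator proves the second claim.

Next take $\beta$ with $u_{n-1}$ very negative. By \eqref{rep}, the form $\mathcal Q(f)=\int(c_nf'^2+u_{n-1}f^2)dx$ is invariant when $f$ transforms as a density of weight $-\frac12$. So we obtain $\g\in\cX$ and a smooth periodic $f_0\ge0$, vanishing on an interval, with $\mathcal Q(f_0)<0$. Each periodic $f>0$ with $\oint f^{-2}=2\pi$ defines a reparametrization by $\varphi'=(f\circ\varphi)^2$, and \eqref{rep} gives $H(\hat\g)=\mathcal Q(f)$. Take $f=\Lambda_\delta(f_0+\delta)$. As $\delta\downarrow0$ the constraint forces $\Lambda_\delta\to\infty$, so $H(\hat\g)\to-\infty$.
\end{proof}

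For a positive function $\psi$, put $h=\psi'/\psi$ and $\g^\psi=h\g-\g'$. Computing the Wronskian of $(\g,\psi)$ in two ways gives
\begin{equation}\label{wr}
W(\g^\psi)=L\psi/\psi .
\end{equation}
The next lemma is the classical Darboux form of the B\"acklund transformation (cf.\ \cite{TW}, \cite{TW2}).

\begin{lem}\label{bt}
Let $\g$ solve \eqref{flow}. Let $\psi>0$ solve $L\psi=\lambda\psi$ and $\psi_t=P_j\psi$, with $\lambda>0$ constant. Then $\tilde\g=\lambda^{-1/n}\g^\psi$ solves \eqref{flow}, and $\tilde u_{n-1}=u_{n-1}-nh'$.
\end{lem}

\begin{proof}
Let $D=\p-h$. It divides $L-\lambda$ on the right, so $\tilde L=DLD^{-1}$ is a differential operator, and it annihilates $\tilde\g$. This gives $\tilde u_{n-1}$. We have $\tilde P_j=(DP_jD^{-1})_+$, so $DP_j=\tilde P_jD+f$ for a function $f$. Applying this to $\psi$ gives $f=h_t$. Hence $(D\g)_t=\tilde P_jD\g$.
\end{proof}

\begin{thm}\label{blow} {\rm[Blow-up]}
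Let $n\ge3$ and $j\ge2$. Every non-tame component $\cX$ contains a solution of \eqref{flow} with $T_->-\infty$, and one with $T_+<\infty$.
\end{thm}

\begin{proof}
We construct an eigenfunction $\psi\ge0$ with a double zero that disappears under the flow, and then apply Lemma \ref{bt}.

\emph{Step 1: keeping the transform in $\cX$.} Let $e^{2\pi k}$ exceed the spectral radius of $M$, and put $\cF=e^{kx}C^\infty(S^1)$. For each curve of $\cX$, the operator $L$ is invertible on $\cF$, with $L^{-1}f(x)=\int_{-\infty}^xG(x,y)f(y)\,dy$. Summing over periods gives
\begin{equation}\label{green}
L^{-1}f(x)=\int_{x-2\pi}^x\det\big(\g(y),\ldots,\g^{(n-2)}(y),(\mathrm I_n-e^{-2\pi k}M)^{-1}\g(x)\big)f(y)\,dy.
\end{equation}
The set $\cC(\g)=\{\psi\in\cF\mid\psi>0,\ L\psi>0\}$ is convex. So by \eqref{wr}, the normalizations of the curves $\g^\psi$ with $\psi\in\cC(\g)$ lie in a single component of $\cM_n(M)$. Call $\g\in\cX$ \emph{good} if $\cC(\g)\ne\emptyset$ and this component is $\cX$. The condition $\psi\in\cC(\g)$ is open in $\g$. Hence goodness persists along any path on which $\cC$ is non-empty. By \eqref{rep}, it persists under reparametrization.

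Take $\g,x_1,y_1$ from Lemma \ref{flex}. Fix $k$ so large that the kernel in \eqref{green} is negative at $(x_1,y_1)$, and that $W(\g-\theta\g')>0$ for $0\le\theta\le1/k$. The choice $\psi=e^{kx}$ shows that $\g$ is good.

\emph{Step 2: a double zero.} If $f\in\cF$ is positive and concentrated near $y_1+2\pi\Z$, then $L^{-1}f(x_1)<0$. So the segment from $e^{kx}$ to $L^{-1}f$ contains a function $\psi\ge0$ with $L\psi>0$ that vanishes at some $x_0$. Add a small positive multiple of $e^{kx}(1-\cos(x-x_0))$. Now $L\psi>0$, the only zero of $\psi$ modulo $2\pi$ is $x_0$, and $\psi''(x_0)>0$.

Write $j=mn+l$ with $1\le l\le n-1$. If $l\ge3$, reparametrize by a $\varphi$ equal to $x+c(x-x_0)^{l-1}$ near $x_0$. This changes the $l$-th Taylor coefficient of $\psi$ at $x_0$ by
$$\tfrac c4\,\psi''(x_0)\big(4-(n-1)(l-1)\big),$$
and $(n-1)(l-1)\ge6$. So whenever $l\ge2$ we may assume $\psi^{(l)}(x_0)>0$.

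Put $L^0=\p^n$ if $l\ge2$, and $L^0=\p^n+a\p$ with a small constant $a>0$ if $l=1$. Let $P_j^0=((L^0)^{j/n})_+$. Let $\phi$ solve $L^0\phi=\phi$ with the same $(n-1)$-jet at $x_0$ as $\psi$. We claim that
\begin{equation}\label{trans}
P_j^0\phi(x_0)>0 .
\end{equation}
For $l\ge2$ this holds because $P^0_j\phi=\phi^{(l)}$. For $l=1$ we have $m\ge1$, and the symbol of $P_j^0$ is $z^j+\frac jnaz^{j-n+1}+O(a^2)$. Modulo $z^n+az-1$ this equals $z+\frac anz^2+O(a^2)$. Hence $P_j^0\phi(x_0)=\frac an\psi''(x_0)+O(a^2)>0$.

\emph{Step 3: making $\psi$ an eigenfunction.} Let $u^0$ be the curvature of $L^0$. Let $0\le\chi_\delta\le1$ be a periodic cutoff, equal to $1$ near $x_0$ and supported within $\delta$ of $x_0+2\pi\Z$. Correct the path
$$b+u+\tau\chi_\delta(u^0-u),\qquad 0\le\tau\le1,$$
in a fixed interval away from $x_0$, so that $T$ over $[x_0-\pi,x_0+\pi]$ stays constant. This gives a path $\g_{\delta,\tau}$ in $\cX$ starting at $\g$. As $\delta\to0$, its frames tend to the frame of $\g$, uniformly in $\tau$ and locally uniformly in $x$. By \eqref{green}, $L_{\delta,\tau}^{-1}L\psi_0>0$ for a fixed $\psi_0\in\cC(\g)$ and small $\delta$. So $\g_{\delta,1}$ is good.

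Its operator $L_\delta$ equals $L^0$ near $x_0$, has bounded coefficients, and tends to $L$ smoothly away from $x_0$. On a fixed neighborhood of $x_0$, solve
$$L_\delta\psi_\delta=\chi_\delta\phi+(1-\chi_\delta)L\psi$$
with the $(n-1)$-jet of $\psi$ at $x_0$. For small $\delta$ the right side is positive except at $x_0$, and $\psi_\delta=\phi$ near $x_0$. Moreover $\psi_\delta\to\psi$ in $C^{n-1}$, hence in $C^2$, and smoothly away from $x_0$. Glue $\psi_\delta$ to $\psi$ by a fixed cutoff, and extend to an element of $\cF$.

Fix a small $\delta$ and drop it from the notation. We now have a good curve and a function $\psi\ge0$ in $\cF$, vanishing only on $x_0+2\pi\Z$, with $L\psi=q\psi$. Here $q$ is smooth, positive and periodic, and $q=1$ near $x_0$. Choose $\lambda>0$ and a reparametrization fixing $x_0$ with $(\varphi')^n\,q\circ\varphi=\lambda$. This $\varphi$ is affine near $x_0$. After applying it, \eqref{rep} and \eqref{trans} give
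$$L\psi=\lambda\psi,\qquad\psi''(x_0)>0,\qquad P_j\psi(x_0)>0 .$$

\emph{Step 4: the singular solution.} Evolve this curve for a short time by Theorem \ref{A}. By \eqref{gd} the system $L\psi=\lambda\psi$, $\psi_t=P_j\psi$ is compatible, so it extends $\psi$ to $\psi(\cdot,t)\in\cF$. Since $\psi_t(x_0,0)>0$, we have $\psi(\cdot,t)>0$ for small $t>0$. The curve $\g(\cdot,t)$ is still good. So Lemma \ref{bt} gives a solution $\tilde\g(\cdot,t)\in\cX$ for small $t>0$. As $t\downarrow0$,
$$\tilde u_{n-1}(x_0,t)\sim-\frac{n\,\psi''(x_0,0)}{t\,\psi_t(x_0,0)}\to-\infty.$$
So this solution has a finite backward lifetime.

Finally, the reflection $x\mapsto-x$ reverses time in \eqref{gd} for odd $j$. For even $j$ the same is true of $L\mapsto(-1)^nL^*$, which replaces $\g$ by its dual curve. After composing with a fixed linear reflection if necessary, both are homeomorphisms between spaces $\cM_n(M)$, and both preserve $r(\g)$. Applying the result to the image of $\cX$ gives a solution in $\cX$ with $T_+<\infty$.
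\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Lemmas \ref{miura} and \ref{flex} give (i)$\Leftrightarrow$(ii). A solution stays in its component, so Theorem \ref{A} and Proposition \ref{bound} give (i)$\Rightarrow$(iii). Clearly (iii)$\Rightarrow$(iv), and Theorem \ref{blow} gives (iv)$\Rightarrow$(i).
\end{proof}

\section{Classification of tame components}\label{s5}

In this section we
\begin{enumerate}
\item[(i)] build tame components as products of two kinds of blocks,
\item[(ii)] show, by minimizing $H$, that for diagonalizable $M$ there are no others.
\end{enumerate}
The blocks were suggested by an analogy with the characters and complementary series in Tadi\'c's description of the unitary dual of $GL_n$ \cite{Ta}. No representation theory is used.

We now allow all monic operators $L=\p^n+a_1\p^{n-1}+a_2\p^{n-2}+\cdots$ with smooth real periodic coefficients, with $a_2=0$ if $n=1$. A \emph{deformation} is a continuous path of such operators whose monodromy is constant in a continuously varying basis of solutions. Call $L$, or its kernel, \emph{tame} if all operators on all deformations of $L$ are disconjugate on all open intervals of length $2\pi$. Normalization does not affect zeros. So a component is tame exactly when the operator of one of its curves is. Multiplying the kernel by $e^{\alpha x}$ with $\alpha\in\R$ preserves tameness.

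\begin{lem}\label{prod}
If $L_1$ and $L_2$ are tame, so is $L_1L_2$.
\end{lem}

\begin{proof}
Extend $H$ by $H(L)=\oint(\frac12a_1^2-a_2)dx$. Direct computation gives
$$H(L_1L_2)=H(L_1)+H(L_2),\qquad H(L)=H(L^\circ)+\frac1{2n}\oint(W'/W)^2dx,$$
where $W$ is the Wronskian of $\ker L$, and $L^\circ$ is the operator of the normalized curve.

Let $L_\tau$ be a deformation of $L_1L_2$. The basis carries $\ker L_2$ to monodromy-invariant subspaces of $\ker L_\tau$, with Wronskians $W_\tau$. As long as $W_\tau$ has no zero, $L_\tau=L_{1,\tau}L_{2,\tau}$, where the factors are deformations of $L_1$ and $L_2$.

Suppose $\tau_*$ is the first parameter at which $W_\tau$ has a zero. For $\tau<\tau_*$, Lemma \ref{miura} bounds $H(L_{1,\tau}^\circ)$ and $H(L_{2,\tau}^\circ)$ below, while $H(L_\tau)$ is bounded above. So $\oint(W_\tau'/W_\tau)^2$ is bounded, and hence so is the oscillation of $\log|W_\tau|$ on any fixed bounded interval. This forces $W_{\tau_*}\equiv0$, which is impossible for independent solutions of a linear differential equation. So the factorization persists, and (D1) finishes the proof.
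\end{proof}

Let $\cT_k$ be the space of real functions in the span of the $e^{\ii\nu x}$ with $\nu=-\frac{k-1}2,-\frac{k-3}2,\ldots,\frac{k-1}2$. For $0\le\sigma<\frac12$, put
$$\cS_{k,\sigma}=\cT_k\cos\sigma x+\cT_k\,\frac{\sin\sigma x}\sigma ,$$
where $\cS_{k,0}=\cT_k+x\cT_k$. These spaces are kernels of constant coefficient operators, of orders $k$ and $2k$ respectively.

\begin{lem}\label{conv}
Among operators of order $k$ with monodromy $\pm\mathrm I_k$, disconjugacy on $[0,2\pi)$ is an open and closed condition. In particular, $\cT_k$ is tame.
\end{lem}

\begin{proof}
The condition says that nonzero solutions have at most $k-1$ zeros modulo $2\pi$. It is closed by (D2) and (D3). It is open because, by Rolle's theorem, a limit of solutions with at least $k$ zeros on the compact circle has at least $k$ zeros. It holds for $\cT_k$, whose elements are $e^{-\ii(k-1)x/2}$ times polynomials of degree $<k$ in $e^{\ii x}$.
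\end{proof}

\begin{lem}\label{stein}
For $0<\sigma<\frac12$, the space $\cS_{k,\sigma}$ is tame.
\end{lem}

\begin{proof}
Consider a path $L_\tau$, $\tau\geq0$, whose kernels first run from $\cS_{k,0}$ to $\cS_{k,\sigma}$ through the spaces $\cS_{k,\sigma'}$, and which then continues as a deformation. We prove by induction on $k$ that every $L_\tau$ is disconjugate on all \emph{closed} intervals of length $2\pi$. For $k=1$, a suitable basis of solutions is a plane curve whose polar angle is strictly monotone and changes by less than $\pi$ over a period. This proves the claim.

Let $k\ge2$ and $n=2k$. If the claim fails, then by (D2) there is a first parameter $\tau_*$ at which it does, say on $J=[x_0,x_0+2\pi]$. The operator $L_{\tau_*}$ is disconjugate on the interior of $J$. For $\tau_*>0$ this follows from (D2). For $\tau_*=0$ it holds because $L_0$ is the square of the operator of $\cT_k$. By (D3), $L_{\tau_*}$ is disconjugate on $J$ with either endpoint removed.

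The monodromy of $L_\tau$ has a quadratic minimal polynomial. So a solution vanishing at both ends of $J$ vanishes on $x_0+2\pi\Z$. Hence
$$Z_\tau=\Big\{\frac{y}{\sin\frac12(x-x_0)}\ \Big|\ L_\tau y=0,\ y(x_0)=y(x_0+2\pi)=0\Big\}$$
is a space of smooth functions, invariant under translation by $2\pi$. If $\ker L_\tau=\cS_{k,\sigma'}$, then $Z_\tau=\cS_{k-1,\sigma'}$. Along the deformation the monodromy has no real eigenvalue, so the two vanishing conditions are independent. Thus $Z_\tau$ has dimension $n-2$ and varies continuously, and along the deformation its monodromy is constant in a suitable basis.

Call $Z_\tau$ \emph{nondegenerate} if no nonzero element has a zero of order $\ge n-2$; it is then the kernel of a monic operator. For $\tau<\tau_*$, disconjugacy of $L_\tau$ on $J$ shows that $Z_\tau$ is nondegenerate. By the induction hypothesis, these $Z_\tau$ are disconjugate on closed intervals of length $2\pi$.

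We claim that $Z_{\tau_*}$ is nondegenerate too. This is clear if $\tau_*=0$. Otherwise, by passing to the limit, no element of $Z_{\tau_*}$ changes sign $n-2$ times in a short interval. Fix $x_1\in[x_0,x_0+2\pi)$. Since $L_{\tau_*}$ is disconjugate on this half-open interval, nonzero elements of $Z_{\tau_*}$ vanish at $x_1$ to order at most $n-2$. So there is a basis
$$z_i=(x-x_1)^i+\text{higher terms},\qquad i\in\{0,\ldots,n-2\}\setminus\{m\},$$
for some $m$. Suppose $m<n-2$. Take a polynomial $p(\xi)=\sum p_i\xi^i$ of degree $n-2$ with $n-2$ simple real zeros. By Rolle's theorem we can translate it so that $p_m=0$. Then
$$\sum_ip_i\e^{-i}z_i(x_1+\e\xi)\to p(\xi)\qquad(\e\to0).$$
This gives $n-2$ sign changes near $x_1$, a contradiction. So $m=n-2$, and the claim holds.

The induction hypothesis now shows that $Z_{\tau_*}$ is disconjugate on $J$. But $L_{\tau_*}$ has a nonzero solution with at least $n$ zeros in $J$, and this solution must vanish at both ends. It gives a nonzero element of $Z_{\tau_*}$ with at least $n-2$ zeros in $J$, a contradiction.
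\end{proof}

For the converse we work with $q\in L^2(S^1,\cB_n^+)$, take $J=[0,2\pi]$, and put
$$H(q)=\tfrac12\oint\tr(b+q)^2dx=\oint\Big(\tfrac12\sum_iq_{ii}^2+\tr(bq)\Big)dx.$$
This functional extends $H$ and is weakly lower semicontinuous. It is invariant under the gauge transformations $b+q\mapsto\nu^{-1}(b+q)\nu+\nu^{-1}\nu'$, where $\nu$ is a periodic $H^1$ map into the upper unitriangular group. That critical points of $H$ on a leaf have constant curvature is known (cf.\ \cite{BN}). What we need is the existence of a minimizer.

\begin{prop}\label{min}
If $M$ is diagonalizable and $\cX$ is tame, then $H$ attains its minimum on $\cX$ at a curve of constant curvature.
\end{prop}

\begin{proof}
The conjugacy class $\cO$ of $M$ is a closed submanifold of $SL(n,\R)$. Let $\cY$ be the path component of $\{q\mid T(b+q)\in\cO\}$ containing $\Psi(\cX)$. It is gauge invariant, and it is a manifold by Lemma \ref{subm}.

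By mollifying and correcting, any path in $\cY$ is approximated by a path of smooth elements with the same $T$, keeping smooth endpoints fixed. A path in $\cO$ has the form $c_\tau^{-1}Mc_\tau$, and a smooth $q$ is gauge equivalent to the curvature of $ge_1$. So the smooth elements are dense in $\cY$, and each is gauge equivalent to an element of $\Psi(\cX)$. In particular $\inf_\cY H=\inf_\cX H$.

Take a minimizing sequence in $\cX$, and cover $S^1$ by three equally spaced arcs of length $\pi$. On each arc, Lemma \ref{miura} gives a frame $(\g,(\p-v_1)\g,\ldots)$ with logarithmic derivative $b+v$, where $v$ is diagonal and bounded in $L^2$. On an overlap, two such frames differ by a unitriangular matrix $\nu$ with
$$\nu'=\nu(b+\tilde v)-(b+v)\nu .$$
These $\nu$ are bounded. Otherwise, after division by their norms, a subsequence would converge to a nonzero solution of such an equation with first column zero. The column argument of Lemma \ref{subm} excludes this. By the equation, they are then bounded in $H^1$. Glue the frames by $\exp(\chi\log\nu)$ with fixed cutoffs $\chi$. This gives a minimizing sequence $q_m\in\cY$ that is bounded in $L^2$.

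Pass to a weak limit $q$. Then $T(b+q)\in\cO$. For large $m$, the segment from $q_m$ to $q$ can be corrected so that $T$ follows a short path in $\cO$. So $q\in\cY$, and $q$ minimizes $H$ on $\cY$.

By the Lagrange multiplier rule, there is $A\in sl(n,\R)$ commuting with $T(b+q)$ such that
$$\oint\tr\big((b+q)z\big)dx=\oint\tr\big(Agzg^{-1}\big)dx\qquad\text{for all }z\in L^2(S^1,\cB_n^+).$$
So the periodic $H^1$ function $B=g^{-1}Ag$ differs from $b+q$ by a strictly upper triangular matrix. The curve $\g=ge_1$ therefore satisfies $\g'=gBe_1=A\g$, and has constant curvature $u$. Its frame is $g\nu$, where $\nu=(e_1,Be_1,\ldots,B^{n-1}e_1)$ is periodic and unitriangular. So $u$ is gauge equivalent to $q$. Hence $u$ minimizes $H$ on $\cY$ and lies in $\Psi(\cX)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Cl}]
Suppose $\deg Q_M=n$. A real eigenvalue of multiplicity $k$ contributes to $Q_M(\p)$ a factor with kernel $e^{\alpha x}\cT_k$. A pair of non-real eigenvalues of multiplicity $k$ contributes a factor with kernel $e^{\alpha x}\cS_{k,\sigma}$, where $0<\sigma<\frac12$. So $Q_M(\p)$ is tame by Lemmas \ref{prod}--\ref{stein}.

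Conversely, let $\cX$ be tame. Let $L=Q(\p)$, with curvature $u$, be the minimizer of Proposition \ref{min}. The roots of $Q$ are simple because $M$ is diagonalizable. Fix an eigenvalue $\rho$. Among the roots $\mu$ with $e^{2\pi\mu}\in\{\rho,\bar\rho\}$, take the one $\mu=\alpha+\ii\beta$ with the largest $\beta$; then $\beta\ge0$. We claim that
\begin{equation}\label{claim}
Q(\mu-\ii N)=0\quad\text{for all integers }0\le N\le2\beta .
\end{equation}
Granting this, $k_\rho>2\beta$. So all roots of $Q$ are roots of $Q_M$, and $Q=Q_M$.

Suppose \eqref{claim} fails for some $N$. Then $0<N<2\beta$, and none of $\mu\pm\ii N$, $\bar\mu\pm\ii N$ is a root. We shall lower $H$ on $\cY$. Write $Q=Q_1Q_2$ with $Q_2=(z-\mu)(z-\bar\mu)$. For $\varphi=x+\e\sin Nx$, put
$$L_{2,\e}=(\p-\alpha)^2+\beta^2(\varphi')^2+\tfrac12S(\varphi),\qquad L_\e=Q_1(\p)L_{2,\e}.$$
The kernel of $L_{2,\e}$ is spanned by $e^{\alpha x}(\varphi')^{-1/2}e^{\pm\ii\beta\varphi}$, so its monodromy does not depend on $\e$. Let $u_\e$ be the curvature of $L_\e$. Since $H$ is additive and $\oint S(\varphi)=-\frac12\oint(\varphi''/\varphi')^2$,
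\begin{equation}\label{drop}
H(u_\e)=H(u)-\pi N^2\big(\beta^2-\tfrac14N^2\big)\e^2+O(\e^3).
\end{equation}

It remains to restore the monodromy. We have $L_{2,\e}=Q_2(\p)+c\e\cos Nx+O(\e^2)$, and $Q_2(\mu'\pm\ii N)\ne0$ for each root $\mu'$ of $Q_1$. So the equation $L_{2,\e}y=Q_2(\mu')e^{\mu'x}$ has a solution
$$y=e^{\mu'x}\big(1+\e c_+e^{\ii Nx}+\e c_-e^{-\ii Nx}\big)+O(\e^2),$$
which we choose smooth in $\e$ and compatible with complex conjugation. The function $y(x+2\pi)-e^{2\pi\mu'}y(x)$ lies in $\ker L_{2,\e}$ and is $O(\e^2)$.

These solutions, with the two above, form a basis of $\ker L_\e$. In this basis the monodromy is $M_0+K_\e$, where $M_0$ is diagonal, and $K_\e=O(\e^2)$ has zero diagonal. If $C_\e$ is the frame of the basis at $x=0$, then $T(b+u_\e)=C_\e^{-1}(M_0+K_\e)C_\e$. Correct $u_\e$ by $z_\e=O(\e^2)$ so that $T$ becomes the real matrix $C_\e^{-1}M_0C_\e\in\cO$. Then $u_\e+z_\e\in\cY$.

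Let $A=b+u$. At $u$ we have $g=e^{xA}$, so $\delta H=\oint\tr(Az)\,dx=\tr(A\,\delta T\,T^{-1})$. Since $C_0AC_0^{-1}$ is diagonal,
$$H(u_\e+z_\e)-H(u_\e)=-\tr\big(C_0AC_0^{-1}K_\e M_0^{-1}\big)+O(\e^3)=O(\e^3).$$
Together with \eqref{drop}, this contradicts the minimality of $u$ on $\cY$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
(a) By Lemma \ref{conv} and (D3), the union of the tame components of $\cM_n(S^1)$ is the set of closed curves convex on $[0,2\pi)$. For $M=\mathrm I_n$ we have $\deg Q_M=n$ exactly when $n$ is odd. In that case the curves with $L=Q_M(\p)$ are closed and form one orbit of the connected group $SL(n,\R)$. Now apply Theorems \ref{B} and \ref{Cl}.

(b) If $\|u\|_{L^1}$ is small, then $T(b+u)=e^{2\pi A}$ with $A\in sl(n,\R)$ near $b$. The matrix $(e_1,Ae_1,\ldots,A^{n-1}e_1)$ is near $\mathrm I_n$, and it conjugates $A$ to $b+u^0$ for a small constant curvature $u^0$. Since $T$ is smooth on $L^1$, Lemma \ref{subm} lets us correct the segment from $u^0$ to $u$, keeping its ends fixed, so that $T$ stays in one conjugacy class. Thus $L$ lies on a deformation of a constant coefficient operator with small roots. That operator is a product of factors with kernels $e^{\alpha x}\cT_1$ and $e^{\alpha x}\cS_{1,\sigma}$, so it is tame. Apply Theorem \ref{B}.
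\end{proof}

\end{document}
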